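\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}_\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Production Functions without Invertibility:\\ Exact Moment Conditions and the Optimal Order of Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doraszelski and Li (2025a) give a necessary and sufficient condition for the proxy variable moment condition to hold at the true production function if invertibility fails. They bound its violation by a multiple of $\sigma^2$, where $\sigma$ is the size of the first-step prediction error. We determine what the best possible procedure achieves. We characterize the productivity processes for which any exactly valid moment condition exists. For every smooth process, $T$ periods of data reduce $\sigma^2$ to $\sigma^T$, and to $\sigma^{2^T-1}$ if the output disturbances are unrelated over time. The production function is recovered to these orders under a rank condition, and matching lower bounds show that no estimator can guarantee more. With unrelated disturbances and only the rank condition of the standard procedure, the optimal order is $\sigma^{2^{T-1}+1}$. For a class of processes that accommodates any strictly increasing continuous law of motion, long panels make the violation arbitrarily small however large the prediction error is.
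\end{abstract}

\section{Introduction}

Measures of productivity and market power are only as good as the production function behind them. The main obstacle to estimating it, recognized since Marschak and Andrews (1944), is that firms know their productivity when they choose their inputs. The standard remedy is due to Olley and Pakes (1996), Levinsohn and Petrin (2003), and Ackerberg, Caves and Frazer (2015) (henceforth OP, LP, and ACF). It presumes that productivity is a function of observables. This invertibility assumption breaks down if firms also respond to unobserved demand shocks (Foster, Haltiwanger and Syverson 2008).

Doraszelski and Li (2025a, henceforth DL) reject invertibility in Spanish and US data and ask what is left of the OP/LP/ACF procedure. Their main theorem gives a necessary and sufficient condition for its moment condition to hold at the true production function. If the first step includes the instruments, then the condition is automatic for a linear law of motion. For a nonlinear law of motion, it restricts the distribution of the unobserved prediction error. DL show that its violation is of second order in the size $\sigma$ of this error.

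These results concern one particular moment condition. They leave open whether another one is valid without restrictions on the prediction error and, if not, whether second order is the best one can do. We answer both questions for every panel length $T$ and make four contributions.

First, we give a necessary and sufficient condition for the existence of any moment condition that is valid whatever the prediction error. It involves only the productivity process. With two periods and disturbances that are unrelated over time, it says that the law of motion is a ratio of two linear functions.

Second, we construct moment conditions whose violation is of order $\sigma^n$ for every smooth productivity process. If the disturbances are arbitrarily dependent over time, then $n=T$, and the bound in DL is the case $T=2$. If they are unrelated over time, then $n=2^T-1$, so that two, three, and four periods give orders $3$, $7$, and $15$. The variance and higher moments of the disturbance may depend freely on inputs and productivity.

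Our third and main contribution is to show that these orders are optimal. In economies with demand shocks and a non-degenerate productivity process, all production functions within $c\sigma^n$ of the true one are observationally equivalent, even if the process is known. No finite panel therefore restores point identification in general. The order $\sigma^n$ is attained under a rank condition. If the disturbances are unrelated over time and one assumes only the rank condition of the OP/LP/ACF procedure, then the optimal order is $\sigma^{2^{T-1}+1}$. Neither upper bound needs a parametric model of productivity.

Fourth, we show that long panels can dispense with a small prediction error. For a class of processes with an arbitrary strictly increasing continuous law of motion, a corrected OP/LP/ACF moment condition holds to any desired accuracy, uniformly over all prediction errors.

In sum, the second-order bias is a feature of the procedure and can be removed, whereas a bias of order $\sigma^n$ is a feature of the model.

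We proceed as follows. Section \ref{sec:setup} describes the model and the results of DL. Section \ref{sec:exact} characterizes valid moment conditions, Section \ref{sec:higher} develops the bias correction, and Section \ref{sec:optimal} establishes its optimality. Section \ref{sec:long} treats long panels and Section \ref{sec:conclusion} concludes.

\section{Setup and benchmark}\label{sec:setup}

We follow a firm over periods $t=1,\ldots,T$, where $T\geq2$, and drop the firm index. Log output is
\[
q_t=f^0(k_t,v_t)+\omega_t+\varepsilon_t,
\]
where $k_t$ is capital, $v_t$ the variable input, $\omega_t$ productivity, and $\varepsilon_t$ a disturbance. The econometrician sees $q_t$ and $x_t=(k_t,v_t,\ldots)$. As DL recommend, all instruments, including $k_2$, are part of $x_1$. Productivity takes values in a bounded Borel set $\Omega$. From Section \ref{sec:higher} on, $\Omega$ is a compact interval.

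We write $x_{1:t}=(x_1,\ldots,x_t)$. For a set of periods $S$, we write $\omega_S=\prod_{t\in S}\omega_t$, with $\omega_\emptyset=1$, and likewise for other variables. Vectors carry the Euclidean norm $|\cdot|$. Relations between random variables hold almost surely.

\begin{assumption}\label{as:markov}
Given $(x_{1:t},\omega_{1:t})$, the distribution of $\omega_{t+1}$ is $P(\cdot|\omega_t)$.
\end{assumption}

This is the Markov assumption of OP, LP, and ACF. The law of motion is $g(\omega)=\E[\omega_{t+1}|\omega_t=\omega]$.

\paragraph{Disturbances.}
Let $\cS$ be a family of subsets of $\{1,\ldots,T\}$ that contains all singletons and is closed under taking subsets. Throughout,
\[
n=|\cS|-1.
\]

\begin{assumption}\label{as:noise}
For every nonempty $S\in\cS$, the product $\varepsilon_S$ is integrable and $\E[\varepsilon_S|x_{1:T},\omega_{1:T}]=0$.
\end{assumption}

Two cases matter most. The smallest family $\cS_{\min}$ consists of the empty set and the singletons. It leaves the serial dependence of the disturbances unrestricted and has $n=T$. The largest family $\cS_{\max}$ consists of all subsets and has $n=2^T-1$. In this case we say that the disturbances are \emph{unrelated over time}. It suffices that they have mean zero and are independent across periods given $(x_{1:T},\omega_{1:T})$.

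An \emph{economy} is a production function, a kernel $P$, and a joint distribution of all variables that satisfy Assumptions \ref{as:markov} and \ref{as:noise}. Nothing else is assumed about demand, conduct, or the firm's decisions.

\paragraph{Forecasts.}
For a candidate production function $f$, let $y^f_t=q_t-f(k_t,v_t)$, $\mu^f=\E[y^f_1|x_1]$, and $Y^f=(y^f_S)_{S\in\cS}$. We omit the superscript if $f=f^0$. Thus $\mu=\E[\omega_1|x_1]$. The prediction error is $\zeta_t=\omega_t-\E[\omega_t|x_t]$, and invertibility means $\zeta_t=0$. Define the \emph{forecasts}
\[
m_S(\omega)=\E[\omega_S|\omega_1=\omega],\qquad m=(m_S)_{S\in\cS}.
\]
They depend only on $P$. For $S=\emptyset,\{1\},\{2\},\{1,2\}$, they are $1$, $\omega$, $g(\omega)$, and $\omega g(\omega)$.

Expanding products shows that Assumption \ref{as:noise} is equivalent to $\E[y_S|x_{1:T},\omega_{1:T}]=\omega_S$ for all $S\in\cS$. Hence
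\begin{equation}\label{eq:key}
\E[Y|x_1]=\E[m(\omega_1)|x_1].
\end{equation}
Theorems \ref{thm:higher} and \ref{thm:long} use Assumption \ref{as:noise} only through equation \eqref{eq:key}.\footnote{For $\cS_{\min}$, equation \eqref{eq:key} needs only Assumption \ref{as:markov} and $\E[\varepsilon_t|x_1]=0$. For $\cS_{\min}$ and $T=2$, it amounts to the two conditions that DL maintain, with $x_1$ as instruments. For $\cS_{\max}$, it also holds if the firm reacts to past disturbances, provided $\E[\varepsilon_t|x_{1:t},\omega_{1:t},\varepsilon_{1:t-1}]=0$ and Assumption \ref{as:markov} survives conditioning on $\varepsilon_{1:t}$. To see this, take conditional expectations backward from period $T$.}

\paragraph{Results of DL.}
With $x_1$ as instruments, the OP/LP/ACF moment condition is
\begin{equation}\label{eq:acf}
\E[y_2^f-\tilde g(\mu^f)|x_1]=0.
\end{equation}
By Theorem 1 in DL, it holds at $f^0$ for some $\tilde g$ if and only if $\E[g(\omega_1)|x_1]=\tilde g(\mu)$. By their Theorem 3, the smallest violation in $L_1$ is at most $\sup|g''|\,\mathrm{Var}(\zeta_1)$. DL also propose the Neyman orthogonal moment function
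\begin{equation}\label{eq:dl}
y_2-g(\mu)-g'(\mu)(y_1-\mu).
\end{equation}

\section{Existence of valid moment conditions}\label{sec:exact}

Fix $f^0$ and $P$. We call a function $\psi(x_{1:T},q_{1:T})$ \emph{valid} if it has mean zero in every economy with these primitives in which it is integrable.

\begin{theorem}\label{thm:exact}
A non-zero valid function exists if and only if the forecasts $m_S$, $S\in\cS$, are linearly dependent on $\Omega$. More precisely, every valid function has the form $a(x_{1:T})^\top Y$, where $a(x_{1:T})^\top m(\omega)=0$ for all $\omega\in\Omega$. Every function of this form in which $a$ depends only on $x_1$ is valid.
\end{theorem}

\begin{proof}
The last claim follows from equation \eqref{eq:key}. It remains to establish the form of a valid function. For $y\in\mathbb{R}^T$, define a signed measure on $\{-B,B\}^T$ by
\begin{equation}\label{eq:gamma}
\gamma_y(z)=2^{-T}\sum_{S\in\cS}B^{-2|S|}y_Sz_S.
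\end{equation}
The monomials $z_S$ are orthogonal, so $\sum_z z_S\gamma_y(z)=y_S$ for all $S\in\cS$. Fix $B$ so large that $\gamma_y\geq2^{-T-1}$ whenever each coordinate of $y$ is within distance one of $\Omega$.

Let the observables equal a given path $x_{1:T}$ and let $\omega_1$ equal a given $\omega\in\Omega$ with probability one. Regard a valid $\psi$ as a function of $y_{1:T}$, and fix any $\bar y\in\mathbb{R}^T$. Given $\omega_{1:T}$, draw $y_{1:T}$ either from $\gamma_{\omega_{1:T}}$ or from $\gamma_{\omega_{1:T}}+\epsilon(\one_{\bar y}-\gamma_{\bar y})$, where $\one_{\bar y}$ is the point mass at $\bar y$. For small $\epsilon>0$, both are probability distributions with finite support that satisfy Assumption \ref{as:noise}. Subtracting the two means of $\psi$ gives $\psi(\bar y)=\sum_z\psi(z)\gamma_{\bar y}(z)$. By equation \eqref{eq:gamma}, $\psi=a^\top Y$ for a vector $a$ that depends only on the path $x_{1:T}$. Its mean is $a^\top m(\omega)$, which must therefore be zero.
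\end{proof}

The following examples illustrate the condition.

\begin{example}[linear law of motion]
For $T=2$ and $\cS_{\min}$, the condition says that $g$ is linear. The $AR(1)$ example in DL is thus the only one of its kind.
\end{example}

\begin{example}[linear-fractional law of motion]\label{ex:fractional}
For $T=2$ and $\cS_{\max}$, the condition says that $(a_2+a_3\omega)g(\omega)=a_0+a_1\omega$ for some non-zero $(a_0,\ldots,a_3)$. In this case
\[
\E[(a_2+a_3y_1)y_2-a_0-a_1y_1|x_1]=0.
\]
This covers concave and convex laws of motion, needs no first step, and holds for every distribution of the prediction error.
\end{example}

\begin{example}[finitely many productivity levels]
If $\Omega$ has at most $n$ points, then the condition holds for every $P$. For $\cS_{\max}$, it suffices that $T>\log_2|\Omega|$.
\end{example}

\begin{example}[quadratic law of motion]\label{ex:quadratic}
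Let $\Omega=[1,2]$. For $1\leq j\leq2^{T-1}$, choose a polynomial $h_j$ with $\int_\Omega\omega^ih_j(\omega)d\omega=\one\{i=j\}$ for $0\leq i\leq2^{T-1}$. For small $\epsilon>0$,
\[
p(\omega'|\omega)=1+\epsilon\sum_j\omega^{2j}h_j(\omega')
\]
is a positive transition density. It maps $\omega^j$ to a constant plus $\epsilon\omega^{2j}$, so $g(\omega)=\frac32+\epsilon\omega^2$.

Let $\deg S=\sum_{t\in S}2^{t-1}$. We have $m_S=\omega^{\one\{1\in S\}}Pm_{(S\setminus\{1\})-1}$, where $P\phi(\omega)=\int\phi\,dP(\cdot|\omega)$. By induction, $m_S$ is a linear combination of the powers $\omega^{\deg R}$, $R\subseteq S$, with a non-zero coefficient on $\omega^{\deg S}$. For any family that is closed under taking subsets, the forecasts therefore span the same space as equally many distinct powers of $\omega$. Their Wronskian is a non-zero multiple of a power of $\omega$ and does not vanish on $\Omega$. In particular, no non-zero valid function exists.
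\end{example}

\section{Higher-order bias correction}\label{sec:higher}

Even if the $n+1$ forecasts are linearly independent, they are nearly dependent on a short interval, and the first step tells us which interval to look at. For $u\in\Omega$, let $a(u)$ be a unit vector with
\begin{equation}\label{eq:a}
a(u)^\top m^{(i)}(u)=0,\qquad i=0,\ldots,n-1,
\end{equation}
where $m^{(i)}$ is the $i$th derivative. These are $n$ linear equations in $n+1$ unknowns. A solution always exists, and Gaussian elimination gives a measurable one.

\begin{theorem}\label{thm:higher}
If $m$ is $n$ times continuously differentiable, then for every function $\hat\mu$ of $x_1$ with values in $\Omega$,
\[
\left|\E[a(\hat\mu)^\top Y|x_1]\right|\leq\frac{\sup|m^{(n)}|}{n!}\,\E\left[|\omega_1-\hat\mu|^n\,\middle|\,x_1\right].
\]
In particular, the moment condition $\E[a(\mu)^\top Y|x_1]=0$ is violated in $L_1$ by at most $\sup|m^{(n)}|\,\E|\zeta_1|^n/n!$.
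\end{theorem}

\begin{proof}
By equation \eqref{eq:key}, the conditional moment equals $\E[a(\hat\mu)^\top m(\omega_1)|x_1]$. By equation \eqref{eq:a}, the Taylor polynomial of degree $n-1$ of $a(\hat\mu)^\top m(\cdot)$ around $\hat\mu$ is zero. The bound is the Lagrange remainder.
\end{proof}

The proof applies equally to an unbounded interval $\Omega$. Because $\hat\mu$ is arbitrary, an error in the first step also enters the bound at the $n$th power. For $T=2$ and $\cS_{\min}$, $a(\mu)^\top Y$ is proportional to DL's moment function \eqref{eq:dl}. In every other case $n\geq3$.

\begin{example}[two periods]\label{ex:halley}
For $T=2$, $\cS_{\max}$, and $g'\neq0$, the moment function is proportional to
\begin{equation}\label{eq:halley}
y_2-g(\mu)-g'(\mu)(y_1-\mu)-\frac{g''(\mu)}{2g'(\mu)}(y_1-\mu)(y_2-g(\mu)).
\end{equation}
The new term is the product of the residuals from the two steps. Its mean reveals the conditional variance of $\zeta_1$ to leading order, because the prediction error carries over into the next period whereas the disturbance does not. If $g$ has four continuous derivatives, then the conditional mean of \eqref{eq:halley} is
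\[
\left(\frac{g'''(\mu)}{6}-\frac{g''(\mu)^2}{4g'(\mu)}\right)\E[\zeta_1^3|x_1]+O\left(\E[\zeta_1^4|x_1]\right).
\]
The correction requires no data and no parameters beyond those of the OP/LP/ACF procedure. As in the passage from Newton's to Halley's method, it replaces the tangent to $g$ by the best fitting linear-fractional function.
\end{example}

For $\cS_{\max}$, there is a second way to extend \eqref{eq:halley} to longer panels:
\begin{equation}\label{eq:anchored}
y_2-g(\mu)-(y_1-\mu)\sum_{R\subseteq\{2,\ldots,T\}}b_R(\mu)y_R.
\end{equation}
Under invertibility, $y^f_1-\mu^f=\varepsilon_1$, so the last term has conditional mean zero for every $f$ and we are back to moment condition \eqref{eq:acf}. To choose $b$, let $w$ collect the forecasts $m_R$ for nonempty $R\subseteq\{2,\ldots,T\}$. Suppose that, for some $r$ with $3\leq r\leq2^{T-1}+1$,
\begin{equation}\label{eq:w}
w'(u),\ldots,w^{(r-2)}(u)\text{ are linearly independent for all }u\in\Omega.
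\end{equation}
For $r=3$, it suffices that $g'\neq0$. We can then make $\sum_Rb_R(u)m_R(\omega)$ agree with $(g(\omega)-g(u))/(\omega-u)$ up to order $r-2$ at $\omega=u$. The proof of Theorem \ref{thm:higher} shows that the conditional mean of \eqref{eq:anchored} is $O(\E[|\zeta_1|^r|x_1])$.

\section{Optimal order of bias}\label{sec:optimal}

We now turn from moment conditions to the production function itself. Suppose that $|\zeta_t|\leq\sigma$ for all $t$. Let $\cF$ be a set of production functions that contains $f^0$. Let $\norm{\cdot}$ be the supremum norm over the input space, and assume $\norm{f-f^0}<\infty$ for $f\in\cF$. Let $\cP$ be a set of kernels on $\Omega$ that contains $P$ and whose forecast vectors have continuous derivatives up to order $n$ bounded by $K$.

The \emph{identified set} $\cI$ consists of all $f\in\cF$ that generate the observed distribution of $(x_{1:T},q_{1:T})$ in some economy with a kernel in $\cP$ and prediction errors bounded by $\sigma$. No estimator can distinguish between its elements, however many firms are observed.

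\paragraph{Lower bound.}
We bound $\cI$ from below in \emph{demand-shock economies}, in which decisions depend on productivity through an index $u_t$ that also contains a demand shock. They are defined as follows.
\begin{itemize}
\item The density of $\omega_1$ is bounded above and away from zero on $\Omega$.
\item The index $u_t$ is part of $x_t$. It is obtained by adding an independent uniform shock on $[-\sigma/2,\sigma/2]$ to $\omega_t$ and reflecting the sum at the ends of $\Omega$.
\item The rest of $x_t$ follows an arbitrary decision rule that depends on $x_{1:t-1}$, $u_t$, and independent randomization.
\item Output is $q_t=f^0(k_t,v_t)+z_t+z_t'$. Given $(x_{1:T},\omega_{1:T})$, the vector $z$ has the distribution $\gamma_{\omega_{1:T}}$ in equation \eqref{eq:gamma}. The $z'_t$ are independent of each other and of everything else and have mean zero.
\end{itemize}
These economies satisfy Assumption \ref{as:noise} and $|\zeta_t|\leq\sigma$. For $\cS_{\max}$, their disturbances are conditionally independent across periods.

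Theorem \ref{thm:exact} shows that a lower bound must exclude linear dependence among the forecasts. For $1\leq t\leq T$ and $A\in\cS$ with $A\subseteq\{1,\ldots,t-1\}$, let
\[
\cS_{t,A}=\{R\subseteq\{1,\ldots,T-t+1\}:A\cup(R+t-1)\in\cS\}.
\]
We call $P$ \emph{regular} if it has a positive density $p(\omega'|\omega)$ whose derivatives in $\omega$ of orders $0,\ldots,n$ are continuous on $\Omega^2$ and if, for each $t$ and $A$, the Wronskian of $(m_R)_{R\in\cS_{t,A}}$ does not vanish on $\Omega$. For $T=2$, the Wronskian condition is $g''\neq0$ for $\cS_{\min}$ and $2g'g'''\neq3(g'')^2$ for $\cS_{\max}$. For every $T$ and $\cS$, the kernel in Example \ref{ex:quadratic} is regular, and so are its small smooth perturbations.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item If $P$ is regular, then there are $c,\bar\sigma>0$ such that in every demand-shock economy with $0<\sigma\leq\bar\sigma$,
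\[
\cI\supseteq\{f\in\cF:\norm{f-f^0}\leq c\sigma^n\}.
\]
This holds even if $\cP=\{P\}$. The constants depend only on $P$, $\cS$, and the bounds on the density of $\omega_1$.
\item If instead $p$ is positive and analytic on a neighborhood of $\Omega^2$ and the condition in Theorem \ref{thm:exact} fails, then the same holds with some finite exponent in place of $n$.
\end{enumerate}
\end{theorem}

\noindent Theorem \ref{thm:lower} is proved in Appendix \ref{app:lower}. Because the decision rules are arbitrary, strong instruments do not overcome the bound. Part (ii) complements Theorem \ref{thm:exact} for positive analytic densities: either a non-zero valid function exists or the data from these economies cannot detect a small change in the production function in any direction.

\paragraph{Upper bounds.}
The population criterion that corresponds to Theorem \ref{thm:higher} is
\[
Q(f)=\inf_a\E\left|\E[a(\mu^f)^\top Y^f|x_1]\right|,
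\]
where $a$ ranges over the measurable unit solutions to equation \eqref{eq:a} for kernels in $\cP$. If $\mu^f\notin\Omega$, then we evaluate $a$ at the nearest point of $\Omega$. The associated rank condition is that, for some $\kappa>0$,
\begin{equation}\label{eq:rank1}
Q(f)+Q(\tilde f)\geq\kappa\norm{f-\tilde f}\quad\text{for all }f,\tilde f\in\cF.
\end{equation}
It says that two distant production functions cannot both fit the moment condition well.

\begin{theorem}\label{thm:upper}
\leavevmode
\begin{enumerate}
\item Under condition \eqref{eq:rank1}, every $f\in\cI$ and every minimizer $f$ of $Q$ over $\cF$ satisfies
\[
\norm{f-f^0}\leq\frac{2K}{n!\,\kappa}\sigma^n.
\]
\item Let $P$ be as in Example \ref{ex:quadratic}, and let $\cP$ consist of all kernels whose forecasts are within a sufficiently small fixed $C^n$ distance of $m$. There are $\cF$ and $\kappa,c,C>0$ such that, for every small $\sigma$, some demand-shock economy satisfies condition \eqref{eq:rank1} and
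\[
c\sigma^n\leq\sup_{f\in\cI}\norm{f-f^0}\leq C\sigma^n.
\]
\end{enumerate}
\end{theorem}

Condition \eqref{eq:rank1} pertains to the new moment condition. A researcher may prefer to assume only what the OP/LP/ACF procedure needs under invertibility. Writing $\Delta_t=f(k_t,v_t)-f^0(k_t,v_t)$, this is
\begin{equation}\label{eq:rank2}
\inf_{\tilde g}\E\left|g(\mu)-\E[\Delta_2|x_1]-\tilde g(\mu-\Delta_1)\right|\geq\kappa\norm{f-f^0}\quad\text{for all }f\in\cF.
\end{equation}
Indeed, under invertibility the left-hand side is the smallest violation of moment condition \eqref{eq:acf} at $f$. The optimal order is then that of moment function \eqref{eq:anchored}:

\begin{theorem}\label{thm:acf}
Let $\cS=\cS_{\max}$.
\begin{enumerate}
\item Suppose that $\omega_1$ has support $\Omega$ and conditions \eqref{eq:w} and \eqref{eq:rank2} hold. There are $C,\bar\sigma>0$, depending only on $P$, $T$, $K$, and $\kappa$, such that
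\[
\sup_{f\in\cI}\norm{f-f^0}\leq C\sigma^r\quad\text{if }\sigma\leq\bar\sigma.
\]
\item Let $P$ be as in Example \ref{ex:quadratic} and $r=2^{T-1}+1$. There are $\cF$ and $\kappa,c>0$ such that, for every small $\sigma$, some demand-shock economy satisfies the hypotheses of part (i) and has $\sup_{f\in\cI}\norm{f-f^0}\geq c\sigma^r$, even if $\cP=\{P\}$.
\end{enumerate}
\end{theorem}

\noindent Theorems \ref{thm:upper} and \ref{thm:acf} are proved in Appendix \ref{app:upper}. In Theorem \ref{thm:acf}(i), $\cP$ may contain all kernels that satisfy the smoothness bound.

\paragraph{Summary.}
With two periods and unrestricted serial dependence, the second order obtained by DL is optimal. Each additional period raises the optimal order by one. If the disturbances are unrelated over time, then the optimal orders for $T=2,3,4,\ldots$ are $3,7,15,\ldots$ under condition \eqref{eq:rank1} and $3,5,9,\ldots$ under condition \eqref{eq:rank2}.

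\paragraph{Related literature.}
Existing approaches obtain point identification without invertibility by adding assumptions. Blundell and Bond (2000) take the law of motion to be linear. Hu, Huang and Sasaki (2020), Brand (2020), and Utamaru (2026) build on Hu and Schennach (2008) and require conditionally independent measurements of productivity. As DL explain, the nonlinear versions of the dynamic panel approach restrict the higher conditional moments of $\varepsilon_t$. Doraszelski and Li (2025b) identify the elasticity of the variable input from a special instrument that is excluded from a control function. Theorem \ref{thm:lower} shows that some addition of this kind is necessary, and our upper bounds show how little is lost without one.

Several of our tools have antecedents. Expansions in the size of a measurement error go back to Chesher (1991), and Evdokimov and Zeleneev (2023, 2024) use them to correct moment conditions and regressions. In our setting the error $\varepsilon_t$ in measured productivity need not be small. Hausman, Newey, Ichimura and Powell (1991) and Schennach (2007) use the product of an outcome and a mismeasured regressor, as we do in Example \ref{ex:halley}, but assume that the prediction error is independent of the instruments. The role of linear dependence in Theorems \ref{thm:exact} and \ref{thm:lower} parallels Chamberlain (2010) and functional differencing (Bonhomme 2012; Bonhomme, Dano and Graham 2025). Dhaene and Weidner (2023) and Beyhum, Dhaene, Pakel and Weidner (2026) develop approximate versions of functional differencing. These panel data papers consider a time-invariant unobservable and a specified likelihood. Finally, matching moments is a standard device for lower bounds in mixture models (Wu and Yang 2020). The difficulty here is to match them along the entire path of observables while preserving both the kernel $P$ and the bound on the prediction error.

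\section{Long panels}\label{sec:long}

The preceding bounds are most informative if the prediction error is small. Our last result allows it to be of any size. We consider transition densities
\begin{equation}\label{eq:expfam}
p(\omega'|\omega)=p_0(\omega')\exp\left(\vartheta(\omega)\omega'-H(\omega)\right),
\end{equation}
where $p_0$ is positive and continuous, $\vartheta$ is continuous and strictly increasing, and $H$ normalizes the density. Normal innovations with truncation to $\Omega$ are an example. The mean of an exponential family increases continuously in its natural parameter, so every continuous and strictly increasing $g$ with values in the interior of $\Omega$ arises for some $\vartheta$.

\begin{theorem}\label{thm:long}
Let $P$ satisfy equation \eqref{eq:expfam}. For every $\epsilon>0$, there are $T$ and continuous functions $b_R$ such that, in every economy with kernel $P$ and disturbances that are unrelated over time,
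\[
\Big|\E\Big[y_2-g(\hat\mu)-(y_1-\hat\mu)\sum_{R\subseteq\{2,\ldots,T\}}b_R(\hat\mu)y_R\,\Big|\,x_1\Big]\Big|\leq\epsilon
\]
for every function $\hat\mu$ of $x_1$ with values in $\Omega$.
\end{theorem}

\noindent Theorem \ref{thm:long} is proved in Appendix \ref{app:long}. As the panel grows, it removes the need for the condition in DL's Theorem 1, and even for a correctly specified first step.

\section{Concluding remarks}\label{sec:conclusion}

Future output contains information about the part of productivity that the first step misses. We have shown when this information yields an exact moment condition, how to use it otherwise, and that the resulting order of bias cannot be improved. The simplest practical implication is to add the product of the two residuals to the moment function, as in \eqref{eq:halley}.

Our results have limits. They concern the population. Higher-order corrections are likely to raise the sampling variance, and we have not studied this tradeoff. The constants in Section \ref{sec:optimal} depend on $T$, and productivity is bounded there. The lower bounds use a particular family of disturbances, so they do not preclude identification under further distributional assumptions. Finally, Theorem \ref{thm:long} establishes validity in the limit. Whether an infinite panel point identifies the production function for a large prediction error and an unknown kernel remains open.

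\appendix
\section*{Appendix}

After rescaling, $\Omega$ has length one. The constants $c,C>0$ may change from line to line and do not depend on $\sigma$, $f$, or the values of the observables. We take $\sigma$ to be small. For a given $f$, we write
\[
\delta=\norm{f-f^0},\qquad Z=(\omega_S)_{S\in\cS},\qquad D=\left((\omega-\Delta)_S-\omega_S\right)_{S\in\cS}.
\]
Assumption \ref{as:noise} gives $\E[Y^f|x_{1:T},\omega_{1:T}]=Z+D$. If $|\Delta_t|\leq1$ for all $t$, then $|D|\leq C\delta$.

\section{Optimal order of bias: lower bound}\label{app:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $f$ with $\delta\leq1$. We perturb the joint density of $(x_{1:T},\omega_{1:T})$ one period at a time.

\emph{Step 1: densities.} Let $\lambda$ be the distribution that the decision rules would induce on $x_{1:T}$ if each $u_t$ were uniform on $\Omega$ and independent of the past. Let $\lambda_t$ be its conditional distribution of $x_t$ given $x_{1:t-1}$. Let $p_1$ be the density of $\omega_1$ and $p_t=p(\omega_t|\omega_{t-1})$ for $t\geq2$. Let $\ell_t$ be the density of $u_t$ given $\omega_t$. It lies between $1/\sigma$ and $2/\sigma$ if $|u_t-\omega_t|\leq\sigma/2$ and is zero otherwise. Hence $\int\ell_t\,d\lambda_t=1$ and $\int\ell_t\,d\omega_t\leq2$.

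With respect to $\lambda$ and Lebesgue measure, $(x_{1:t},\omega_{1:t})$ has density $\pi_t=\prod_{s\leq t}p_s\ell_s$. On the box where $|u_s-\omega_s|\leq\sigma/2$ for all $s\leq t$, we have $\pi_t\geq c\sigma^{-t}$. Define
\[
Z_t=\E[Z|\omega_{1:t}],\qquad d_T=\int D\pi_T\,d\omega_{1:T},\qquad d_{t-1}=\int d_t\,d\lambda_t.
\]
Then $|d_t|\leq C\delta$. Each $S\in\cS$ can be written uniquely as $A\cup(R+t-1)$ with $A\subseteq\{1,\ldots,t-1\}$ and $R\in\cS_{t,A}$. The corresponding component of $Z_t$ is $\omega_Am_R(\omega_t)$.

We construct functions $\nu_t(x_{1:t},\omega_{1:t})$ such that
\begin{enumerate}[label=(\alph*)]
\item $\int Z_t\nu_t\,d\omega_{1:t}=d_t$;
\item $\int\nu_t\,d\lambda_t=\nu_{t-1}p_t$ if $t\geq2$;
\item $|\int\omega_A\phi(\omega_t)\nu_t\,d\omega_{1:t}|\leq C\delta\sigma^{1-t}\norm{\phi}_{C^n}$ for all $A\subseteq\{1,\ldots,t-1\}$ and $\phi\in C^n(\Omega)$;
\item $|\nu_t|\leq C\delta\sigma^{-n}\pi_t$.
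\end{enumerate}

\emph{Step 2: dual functions.} Divide $\Omega$ into $N=\lceil4/\sigma\rceil$ consecutive cells of equal length, and let $j_s$ be the cell that contains $u_s$. Let $\chi_j$ be a smooth probability density supported in the interior of cell $j$, obtained by shifting and scaling a fixed one. Set $\beta_{j,i}=(-1)^i\chi_j^{(i)}$. Then
\[
\int\phi\beta_{j,i}=\int\phi^{(i)}\chi_j,\qquad|\beta_{j,i}|\leq C\sigma^{-i-1}.
\]
The matrix with entries $\int m_R\beta_{j,i}$, for $R\in\cS_{t,A}$ and $0\leq i<|\cS_{t,A}|$, is an average of the Wronskian matrix over cell $j$. By regularity and uniform continuity, its inverse is bounded uniformly in $j$ and small $\sigma$. Hence there are linear combinations $e^{t,A}_{j,R}$ of these $\beta_{j,i}$, with bounded coefficients, such that $\int m_{R'}e^{t,A}_{j,R}=\one\{R=R'\}$ for $R,R'\in\cS_{t,A}$.

Fix $t$ and $x_{1:t-1}$, and let $\bar\omega_s$ be the mean of $\chi_{j_s}$ for $s<t$. Define vectors $\bar Z_t$ and $\bar\Phi_j$ whose components at $S=A\cup(R+t-1)$ are
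\[
(\omega-\bar\omega)_A\,m_R(\omega_t)\qquad\text{and}\qquad e^{t,A}_{j,R}(\omega_t)\prod_{s<t}\beta_{j_s,\one\{s\in A\}}(\omega_s),
\]
respectively. Because $\int(\omega-\bar\omega_s)^{i'}\beta_{j_s,i}\,d\omega=\one\{i=i'\}$ for $i,i'\in\{0,1\}$, we have $\int\bar Z_t\bar\Phi_j^\top d\omega_{1:t}=I$. Because $\cS$ is closed under taking subsets, $\bar Z_t=LZ_t$ for a bounded unit triangular matrix $L$. The vector $\Phi_j=L^\top\bar\Phi_j$ does not depend on $x_t$ and satisfies
\begin{equation}\label{eq:dual}
\int Z_t\Phi_j^\top d\omega_{1:t}=I,\qquad
\Big|\int\omega_A\phi(\omega_t)\Phi_j\,d\omega_{1:t}\Big|\leq C\norm{\phi}_{C^n},\qquad
|\Phi_j|\leq C\sigma^{-n_t-1}
\end{equation}
for all $A\subseteq\{1,\ldots,t-1\}$, where $n_t=t-2+\max_A(|A|+|\cS_{t,A}|)$ and the maximum is over those $A$ that belong to $\cS$.

We claim that $n_t\leq n$, that is, $t-1+|A|+|\cS_{t,A}|\leq|\cS|$. The family $\cS$ contains three disjoint collections:
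\begin{itemize}
\item the $(2^{|A|}-1)|\cS_{t,A}|$ sets $A'\cup(R+t-1)$ with $\emptyset\neq A'\subseteq A$ and $R\in\cS_{t,A}$;
\item the $t-1-|A|$ singletons $\{s\}$ with $s<t$ and $s\notin A$;
\item its $|\cS_{t,\emptyset}|\geq2$ members that lie in $\{t,\ldots,T\}$.
\end{itemize}
If $A=\emptyset$, then the last two give the claim. Otherwise the first has at least $|\cS_{t,A}|+2^{|A|}-2\geq|\cS_{t,A}|+2|A|-2$ members, and the three together give the claim.

\emph{Step 3: induction.} Set $\nu_1=\Phi_{j_1}^\top d_1$. It vanishes off the box, and \eqref{eq:dual} gives (a), (c), and (d).

Let $t\geq2$. For bounded $\phi$, the function $\omega_{t-1}\mapsto\int\phi(\omega_t)p_t\ell_t\,d\omega_t$ has $C^n$ norm at most $C\sup|\phi|$, and so has its product with $\omega_{t-1}$. Property (c) for $t-1$ therefore gives
\begin{equation}\label{eq:smooth}
\Big|\int\omega_A\phi(\omega_t)\nu_{t-1}p_t\ell_t\,d\omega_{1:t}\Big|\leq C\delta\sigma^{2-t}\sup|\phi|
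\end{equation}
for all $A\subseteq\{1,\ldots,t-1\}$. Define
\[
G=d_t-\int Z_t\nu_{t-1}p_t\ell_t\,d\omega_{1:t},\qquad F_j=\int\one\{j_t\leq j\}G\,d\lambda_t.
\]
By \eqref{eq:smooth}, both are bounded by $C\delta\sigma^{2-t}$. Clearly $F_0=0$. Because $\int\ell_t\,d\lambda_t=1$ and $\int Z_tp_t\,d\omega_t=Z_{t-1}$, property (a) for $t-1$ gives $F_N=0$. With $\Phi_{N+1}=0$, set
\[
\nu_t=\nu_{t-1}p_t\ell_t+U,\qquad U=\Phi_{j_t}^\top G+N(\Phi_{j_t+1}-\Phi_{j_t})^\top F_{j_t}.
\]
The first term of $U$ repairs the moments. The second moves mass between adjacent cells so that the kernel is unchanged.

By \eqref{eq:dual} and $F_N=0$, we have $\int Z_tU\,d\omega_{1:t}=G$, which gives (a). Each cell has probability $1/N$ under $\lambda_t$, so
\[
\int U\,d\lambda_t=\sum_{j=1}^N\left(\Phi_j^\top(F_j-F_{j-1})+(\Phi_{j+1}-\Phi_j)^\top F_j\right)=\Phi_{N+1}^\top F_N-\Phi_1^\top F_0=0.
\]
This gives (b). The coefficients on the $\Phi_j$ in $U$ are bounded by $C\delta\sigma^{1-t}$, so \eqref{eq:dual} and \eqref{eq:smooth} give (c). Two adjacent cells have total length at most $\sigma/2$, so $U$ vanishes off the box. On the box,
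\begin{equation}\label{eq:U}
|U|\leq C\delta\sigma^{1-t}\sigma^{-n_t-1}\leq C\delta\sigma^{-n_t}\pi_t.
\end{equation}
Together with $n_t\leq n$ and $\pi_t=\pi_{t-1}p_t\ell_t$, this gives (d).

\emph{Step 4: the second economy.} If $\delta\leq c\sigma^n$, then $\tilde\pi_t=\pi_t+\nu_t$ lies between $\pi_t/2$ and $3\pi_t/2$. The component $S=\emptyset$ of (a) reads $\int\nu_t\,d\omega_{1:t}=0$. Hence $\tilde\pi_T$ is a probability density with the same distribution of $x_{1:T}$ as $\pi_T$. By (b), $\int\tilde\pi_t\,d\lambda_t=\tilde\pi_{t-1}p_t$. The $\tilde\pi_t$ are therefore the marginals of $\tilde\pi_T$, and Assumption \ref{as:markov} holds with the same kernel $P$. Because $|\omega_t-u_t|\leq\sigma/2$, the prediction errors are bounded by $\sigma$.

Let $\tilde\E$ denote expectations under $\tilde\pi_T$. Property (a) for $t=T$ says that $\tilde\E[\omega_S|x_{1:T}]=\E[(\omega-\Delta)_S|x_{1:T}]$ for all $S\in\cS$. Because $\Delta$ is a function of $x_{1:T}$, expanding products gives
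\begin{equation}\label{eq:match}
\tilde\E[(\omega+\Delta)_S|x_{1:T}]=\E[\omega_S|x_{1:T}]\quad\text{for all }S\in\cS.
\end{equation}
In the second economy, let $q_t=f^0(k_t,v_t)+z_t+z'_t$, where $z$ is now drawn from $\gamma_{\omega_{1:T}+\Delta_{1:T}}$ and $z'$ is as before. Then $y^f_t=z_t+z'_t-\Delta_t$, and the conditional mean of $y^f_S$ is $\omega_S$ for all $S\in\cS$. Assumption \ref{as:noise} thus holds with production function $f$. Since $\gamma_y$ is linear in $(y_S)_{S\in\cS}$, equation \eqref{eq:match} shows that $z$ has the same distribution given $x_{1:T}$ in both economies. So does output. Hence $f\in\cI$, which proves part (i).

\emph{Step 5: part (ii).} For $R\in\cS_{t,A}$, we have $R+t-1\in\cS$ and $m_{R+t-1}=P^{t-1}m_R$. The functions $(m_R)_{R\in\cS_{t,A}}$ are therefore linearly independent. As they are analytic, their vectors of derivatives of all orders span $\mathbb{R}^{|\cS_{t,A}|}$ at each point. By compactness, there is $\bar n\geq n$ such that orders $0,\ldots,\bar n$ suffice at all points and for all $t$ and $A$. In Step 2, use $\beta_{j,0},\ldots,\beta_{j,\bar n}$ and a bounded right inverse. Then \eqref{eq:dual} holds with $C^{\bar n}$ in place of $C^n$ and $\bar n+2T$ in place of $n_t$. Steps 3 and 4 go through with the exponent $\bar n+2T$.
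\end{proof}

\section{Optimal order of bias: upper bounds}\label{app:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}(i)]
If $f\in\cI$, then Theorem \ref{thm:higher}, applied to an economy in which $f$ generates the data, gives $Q(f)\leq K\sigma^n/n!$. The same bound holds for $f^0$ and hence for any minimizer of $Q$. Condition \eqref{eq:rank1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acf}(i)]
Let $f\in\cI$, and mark the objects of an economy in which $f$ generates the data by tildes. Then $\tilde\mu=\mu-\Delta_1$. Moreover, $\Delta_t=\E[\omega_t|x_t]-\tilde\E[\omega_t|x_t]$, so $|\Delta_t|\leq1$ and $|D|\leq C\delta$. Let $\bar D$ collect the components of $D$ for nonempty $R\subseteq\{2,\ldots,T\}$. The conditional means of $y^f_R$ and $(q_1-\E[q_1|x_1])y^f_R$ given $x_1$ are the same in both economies. Hence
\begin{align}
\tilde\E[\tilde w(\omega_1)|x_1]-\E[w(\omega_1)|x_1]&=\E[\bar D|x_1],\label{eq:mean}\\
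\tilde\E[\tilde\zeta_1\tilde w(\omega_1)|x_1]-\E[\zeta_1w(\omega_1)|x_1]&=\E[\zeta_1\bar D|x_1]=O(\sigma\delta).\label{eq:cov}
\end{align}
Define $M_i=\E[\zeta_1^i|x_1]$, $\tilde M_i=\tilde\E[\tilde\zeta_1^i|x_1]$, $\eta_i=\sup|\tilde w^{(i)}-w^{(i)}|$, and the finite number
\[
\rho=\sigma\delta+\sum_{i=1}^{r-1}\sigma^i\eta_i+\sigma^r.
\]
We have $M_1=\tilde M_1=0$, $|\tilde M_i|\leq\sigma^i$, and $|\tilde w^{(i)}(\tilde\mu)-w^{(i)}(\mu)|\leq\eta_i+K\delta$ for $i\leq r-1$. A Taylor expansion of equation \eqref{eq:cov} therefore gives
\[
\sum_{i=1}^{r-2}\frac{w^{(i)}(\mu)}{i!}(\tilde M_{i+1}-M_{i+1})=O(\rho).
\]
By condition \eqref{eq:w} and compactness, $|\tilde M_i-M_i|\leq C\rho$ for $2\leq i\leq r-1$. A Taylor expansion of equation \eqref{eq:mean} then gives
\begin{equation}\label{eq:asif}
\tilde w(\tilde\mu)-w(\mu)=\E[\bar D|x_1]+O(\rho).
\end{equation}
The component $R=\{2\}$ reads $\tilde g(\mu-\Delta_1)-g(\mu)+\E[\Delta_2|x_1]=O(\rho)$. Condition \eqref{eq:rank2} thus implies $\delta\leq C\rho$. Returning to equation \eqref{eq:asif}, we obtain $|\tilde w(\mu)-w(\mu)|\leq C\rho$ and hence $|\tilde w(\omega_1)-w(\omega_1)|\leq C\rho+\sigma\eta_1$. Because $\omega_1$ has support $\Omega$, it follows that $\eta_0\leq C\rho$.

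On any subinterval of $\Omega$ of length $h$, the Taylor polynomial of degree $r-1$ of $\tilde w-w$ around any point of that subinterval is bounded by $\eta_0+Ch^r$. Rescaling and the equivalence of norms on polynomials give $h^i\eta_i\leq C(\eta_0+h^r)$ for $i\leq r-1$. Taking $h=L\sigma$ with $1\leq L\leq1/\sigma$ yields $\sigma^i\eta_i\leq C(\rho/L+L^r\sigma^r)$ for $1\leq i\leq r-1$. Therefore
\[
\rho\leq C(\sigma+1/L)\rho+CL^r\sigma^r,
\]
where $C$ does not depend on $L$. Choose $L$ large and then $\bar\sigma\leq1/L$ small, so that $C(\bar\sigma+1/L)\leq1/2$. Then $\rho=O(\sigma^r)$ and hence $\delta=O(\sigma^r)$.
\end{proof}

\paragraph{Decision rules for the sharpness results.}
Let $P$ be as in Example \ref{ex:quadratic}, let $\omega_1$ be uniform, and hold capital constant. Let the input space be $|v|\leq2^T$ and $\cF=\{f^0+\theta v:|\theta|\leq1\}$, so that $\delta=2^T|\theta|$. Let $\cS'$ consist of the nonempty members of $\cS$ that do not contain $1$.

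For $R\in\cS'$ and $t=\max R$, \emph{rule $R$} sets $v_t=u_{R\setminus\{t\}}$ and $v_s=0$ for $s\neq t$. Under this rule, $\E[D_S|u_1]=-\theta\Gamma_{S,R}$, where
\[
\Gamma_{S,R}=\one\{t\in S\}\,\E[u_{R\setminus\{t\}}\omega_{S\setminus\{t\}}|u_1].
\]
The $\cS\times\cS'$ matrix $\Gamma$ is bounded, and its rows $\emptyset$ and $\{1\}$ are zero. Because $|\omega_1-\mu|\leq\sigma$,
\begin{equation}\label{eq:Gamma}
\Gamma_{S\cup\{1\},R}=\mu\Gamma_{S,R}+O(\sigma)\quad\text{if }1\notin S\text{ and }S\cup\{1\}\in\cS.
\end{equation}

The square submatrix $\bar\Gamma$ with rows in $\cS'$ has a uniformly bounded inverse. To see this, note that $\Gamma_{S,R}=0$ if $\max S<\max R$, so $\bar\Gamma$ is block triangular. Up to $O(\sigma)$, the diagonal block with $\max S=\max R=t$ is the Gram matrix of distinct monomials in $\omega_2,\ldots,\omega_{t-1}$ given $u_1$. It is uniformly positive definite because $p$ is bounded away from zero.

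\begin{proof}[Proof of Theorem \ref{thm:upper}(ii)]
Let $\mathcal R=\{R:1\notin R,\ R\cup\{1\}\in\cS\}$. A unit solution $a$ to equation \eqref{eq:a} at $u$ can be written as
\[
a^\top Y=\alpha_\emptyset+\sum_{R\in\cS'}\alpha_Ry_R+(y_1-u)\sum_{R\in\mathcal R}a_{R\cup\{1\}}y_R.
\]
We claim that $\alpha=(\alpha_R)_{R\in\cS'}$ is non-zero for the kernel $P$. Otherwise, equation \eqref{eq:a} implies that $\alpha_\emptyset=0$ and that the derivatives of $\sum_{R\in\mathcal R}a_{R\cup\{1\}}m_R$ of orders $0,\ldots,n-2$ vanish at $u$. We have $|\mathcal R|=n-|\cS'|\leq n-1$, and the Wronskian for $\mathcal R$ is non-zero by Example \ref{ex:quadratic}. Hence $a=0$, a contradiction. By compactness, $|\alpha|\geq c$ for all $u$ and all kernels in a sufficiently small neighborhood $\cP$.

Assign to each firm, uniformly and independently, either one of the rules $R\in\cS'$ or the rule $v_{1:T}=0$. Record the assignment in $x_1$. Then $\mu^f=\mu$ depends only on $u_1$. Given $u_1$, the conditional moment $\E[a(\mu)^\top Y^f|x_1]$ differs by $-\theta(\Gamma^\top a)_R$ between rule $R$ and the zero rule. By equation \eqref{eq:Gamma}, $\Gamma^\top a=\bar\Gamma^\top\alpha+O(\sigma)$, whose norm is at least $c$. The triangle inequality gives $Q(f)\geq\kappa\norm{f-f^0}$ for some $\kappa>0$ that does not depend on $\sigma$. This implies condition \eqref{eq:rank1}. The bounds on $\cI$ follow from part (i) and Theorem \ref{thm:lower}.
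\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acf}(ii)]
Now $\cS=\cS_{\max}$ and $|\cS'|=r-2$. Condition \eqref{eq:w} holds by Example \ref{ex:quadratic}, applied to the subsets of $\{2,\ldots,T\}$. We use the notation of Appendix \ref{app:lower}.

Fix $u_1$ and let $W_i=\int m\beta_{j_1,i}$ for $2\leq i\leq r$. These $r-1$ vectors and the $r-2$ columns of $\Gamma$ have zeros in rows $\emptyset$ and $\{1\}$. They are thus $2^T-1$ vectors in a space of dimension $2^T-2$, so
\[
\Gamma\alpha=\sum_{i=2}^rb_iW_i
\]
for some non-zero $(\alpha,b)$ that is measurable in $u_1$. As $r\leq n$, the $W_i$ are columns of a matrix with a bounded inverse, so $|b|\leq C|\alpha|$. Normalize $|\alpha|=1$. The bounded inverse of $\bar\Gamma$ then gives $|b|\geq c$.

Let $x_1$ include an independent fair coin $\iota\in\{0,1\}$. In period $2$, the firm draws $R$ uniformly from $\cS'$, and the draw is recorded in $x_2$. Its inputs are those of rule $R$ multiplied by $\iota\alpha_R$. With $\bar\pi=\int\pi_1\,d\omega_1\leq C$, we have $d_1=-\theta\iota\bar\pi\Gamma\alpha/(r-2)$. In Step 3 of Appendix \ref{app:lower}, we may therefore start from
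\[
\nu_1=-\frac{\theta\iota\bar\pi}{r-2}\sum_{i=2}^rb_i\beta_{j_1,i}.
\]
This function satisfies (a), (c), and $|\nu_1|\leq C\delta\sigma^{-r}\pi_1$. For $2\leq t\leq T$, the exponent $n_t=2t-3+2^{T-t+1}$ is nonincreasing in $t$ and $n_2=r$. By \eqref{eq:U}, property (d) holds with $r$ in place of $n$ for all $t$. Hence $\cI$ contains all $f\in\cF$ with $\delta\leq c\sigma^r$.

It remains to verify condition \eqref{eq:rank2}. We have $\Delta_1=0$ and $\E[\Delta_2|x_1]=\theta\iota\alpha_{\{2\}}/(r-2)$, while $\mu$ depends only on $u_1$. Comparing $\iota=0$ with $\iota=1$ shows that it suffices to prove $|\alpha_{\{2\}}|\geq c$.

Define $\Lambda\phi=\sum_{i=2}^rb_i\phi^{(i)}(\mu)$. Because $m$ is polynomial, $\Lambda m=\Gamma\alpha+O(\sigma)$. Equation \eqref{eq:Gamma} gives $\Lambda((\omega-\mu)m_R)=O(\sigma)$ for all $R\subseteq\{2,\ldots,T\}$. These $m_R$ span the even powers of $\omega$ up to $2^T-2$. Since $\Lambda$ annihilates linear functions and $\Gamma_{\{2\},R}=\one\{R=\{2\}\}$, we also have $\epsilon\Lambda((\omega-\mu)\omega)=\Lambda g=\alpha_{\{2\}}+O(\sigma)$. Thus
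\[
\Big|\sum_{i=2}^rib_i\phi^{(i-1)}(\mu)\Big|=|\Lambda((\omega-\mu)\phi)|\leq C(|\alpha_{\{2\}}|+\sigma)
\]
for $\phi=\omega$ and for each of these even powers. These are $r$ distinct powers, so their Wronskian matrix has a bounded inverse on $\Omega$. Hence $c\leq|b|\leq C(|\alpha_{\{2\}}|+\sigma)$, which proves the claim for small $\sigma$.
\end{proof}

\section{Long panels}\label{app:long}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Let $V$ be the span of the forecasts $m_S$ over all finite sets of periods. Let $W=PV$ be the span of those with $1\notin S$. Then $1\in V$, and $(\omega-u)W\subseteq V$ for every $u$. We show that $W$ is dense in the continuous functions on $\Omega$.

For a finite signed measure $\nu$ on $\Omega$, define $\mathcal L_\nu(s)=\int e^{s\vartheta(\omega)-H(\omega)}\nu(d\omega)$. If $\nu\neq0$, then $\mathcal L_\nu$ is entire and, because $\vartheta$ is one-to-one, not identically zero. It therefore has finitely many zeros in $\Omega$. If $\nu$ annihilates $W$, then $p_0\mathcal L_\nu$ is orthogonal to $V$ by Fubini's theorem.

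We use the classical rule of signs for exponential kernels (see Karlin 1968): if $\nu$ has a continuous density with finitely many zeros and $j$ sign changes, then $\mathcal L_\nu$ has at most $j$ real zeros. This is clear for $j=0$. If the density changes sign at $u$, then differentiating $e^{-s\vartheta(u)}\mathcal L_\nu(s)$ multiplies the density by $\vartheta(\omega)-\vartheta(u)$ and removes that sign change. Rolle's theorem completes the induction.

Suppose that $W$ is not dense. By the Hahn--Banach and Riesz theorems, some $\nu\neq0$ annihilates $W$. Hence there is a continuous function with finitely many zeros that is orthogonal to $V$. Among all such functions, let $\phi$ have the smallest number $j$ of sign changes. Because $1\in V$, we have $j\geq1$. Let $\phi$ change sign at $u$. The measure $\nu'$ with density $(\omega-u)\phi(\omega)$ is non-zero, annihilates $W$, and has $j-1$ sign changes. Then $p_0\mathcal L_{\nu'}$ is orthogonal to $V$ and has at most $j-1$ zeros. This contradicts the choice of $\phi$.

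Now choose a polynomial $\hat g$ within $\epsilon/4$ of $g$ on $\Omega$, and write $\hat g(\omega)-\hat g(u)=(\omega-u)\sum_ic_i(u)\omega^i$, where the sum is finite and the $c_i$ are polynomials. Replace each $\omega^i$ by a sufficiently close element of $W$. This gives $T\geq2$ and polynomials $b_R$ with
\[
\sup_{\omega,u\in\Omega}\Big|g(\omega)-g(u)-(\omega-u)\sum_{R\subseteq\{2,\ldots,T\}}b_R(u)m_R(\omega)\Big|\leq\epsilon.
\]
Because $m_{R\cup\{1\}}=\omega m_R$, the theorem follows from equation \eqref{eq:key}.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ackerberg, D., Caves, K. and Frazer, G. (2015). Identification properties of recent production function estimators. \emph{Econometrica} 83, 2411--2451.
\item Beyhum, J., Dhaene, G., Pakel, C. and Weidner, M. (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.
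\item Blundell, R. and Bond, S. (2000). GMM estimation with persistent panel data: An application to production functions. \emph{Econometric Reviews} 19, 321--340.
\item Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80, 1337--1385.
\item Bonhomme, S., Dano, K. and Graham, B. (2025). Moment restrictions for nonlinear panel data models with feedback. arXiv:2506.12569.
\item Brand, J. (2020). Estimating productivity and markups under imperfect competition. Working paper.
\item Chamberlain, G. (2010). Binary response models for panel data: Identification and information. \emph{Econometrica} 78, 159--168.
\item Chesher, A. (1991). The effect of measurement error. \emph{Biometrika} 78, 451--462.
\item Dhaene, G. and Weidner, M. (2023). Approximate functional differencing. arXiv:2301.13736.
\item Doraszelski, U. and Li, L. (2025a). Production function estimation without invertibility: Imperfectly competitive environments and demand shocks. arXiv:2506.13520.
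\item Doraszelski, U. and Li, L. (2025b). A generalized control function approach to production function estimation. arXiv:2511.21578.
\item Evdokimov, K. and Zeleneev, A. (2023). Simple estimation of semiparametric models with measurement errors. arXiv:2306.14311.
\item Evdokimov, K. and Zeleneev, A. (2024). Nonparametric identification and estimation with non-classical errors-in-variables. arXiv:2403.11309.
\item Foster, L., Haltiwanger, J. and Syverson, C. (2008). Reallocation, firm turnover, and efficiency: Selection on productivity or profitability? \emph{American Economic Review} 98, 394--425.
\item Hausman, J., Newey, W., Ichimura, H. and Powell, J. (1991). Identification and estimation of polynomial errors-in-variables models. \emph{Journal of Econometrics} 50, 273--295.
\item Hu, Y., Huang, G. and Sasaki, Y. (2020). Estimating production functions with robustness against errors in the proxy variables. \emph{Journal of Econometrics} 215, 375--398.
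\item Hu, Y. and Schennach, S. (2008). Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica} 76, 195--216.
\item Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.
\item Levinsohn, J. and Petrin, A. (2003). Estimating production functions using inputs to control for unobservables. \emph{Review of Economic Studies} 70, 317--341.
\item Marschak, J. and Andrews, W. (1944). Random simultaneous equations and the theory of production. \emph{Econometrica} 12, 143--205.
\item Olley, S. and Pakes, A. (1996). The dynamics of productivity in the telecommunications equipment industry. \emph{Econometrica} 64, 1263--1297.
\item Schennach, S. (2007). Instrumental variable estimation of nonlinear errors-in-variables models. \emph{Econometrica} 75, 201--239.
\item Utamaru, R. (2026). Nonparametric identification and estimation of production functions invariant to productivity dynamics. arXiv:2604.04458.
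\item Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics} 48, 1981--2007.
\end{list}

\end{document}
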